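\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\cfl}{\textsc{Cfl}}
\newcommand{\lbfl}{\textsc{Lbfl}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}

\title{Linear and semidefinite extended formulations for\\
capacity-constrained Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For metric capacitated facility location (\cfl) with uniform capacity $U$, the
natural linear relaxation has integrality gap $U$. Kolliopoulos and Moysoglou
showed that the gap stays unbounded after linearly many Sherali-Adams levels.
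An, Singh and Svensson later found a relaxation of constant gap and exponential
size. Whether a compact extended formulation can have constant gap has remained
open.

We prove that it cannot, and that the natural relaxation is essentially the best
small one. Let $n$ be the number of facilities. For every fixed $U$, every linear
extended formulation whose gap is bounded away from $U$ has size
$2^{\Omega(n)}$. Both the threshold and the order of the exponent are optimal.
For every $U$, fixed or growing, every semidefinite extended formulation of size
$2^{n^{c}}$ has gap $(1-o(1))U$, where $c>0$ is an absolute constant. We obtain
the same two size bounds for constant-gap formulations of lower-bounded facility
location (\lbfl). We also compute the exact Sherali-Adams gap of the instance of
Kolliopoulos and Moysoglou at every level.
\end{abstract}

\section{Introduction}

An instance of \emph{metric capacitated facility location} (\cfl) consists of $n$
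facilities and $m$ clients in a metric space. Opening facility $i$ costs
$f_i\ge0$, and serving client $j$ from $i$ costs their distance $c_{ij}$. Every
client must be served by an open facility, no facility may serve more than $U$
clients, and the total cost is to be minimized. In \emph{lower-bounded facility
location} (\lbfl) an open facility must instead serve at least $B$ clients. Both
problems have constant-factor approximation algorithms \cite{BGG,Svitkina}, while
their natural linear relaxations have unbounded integrality gaps.

Kolliopoulos and Moysoglou \cite{KM-SA} proved that the Sherali-Adams (SA)
hierarchy \cite{SA} does not repair the natural relaxation. On a \cfl\ instance
with $2n$ facilities and $U=n^3$, they showed a gap of $\Omega(n)$ at $\Omega(n)$
levels. They also ruled out small constant-gap relaxations in the original
variables \cite{KM-nat}. The strongest lower bound we know is theirs as well
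\cite{KM-prod}: size $2^{\Omega(n)}$ is needed for gap $o(n)$ by \emph{mixed
product relaxations}. These capture the extended formulations in which, once the
open facilities are fixed, each new variable is an affine function of the
assignment. General extended formulations were left open, and it is noted in
\cite{KM-prod} that no compact one is known even with gap $o(n)$. On the positive
side, An, Singh and Svensson \cite{ASS} gave a relaxation of constant gap. It has
exponential size.

For constraint satisfaction problems, hierarchy lower bounds transfer to all
linear and semidefinite formulations \cite{CLRS,LRS,KL}. Those theorems do not
apply to \cfl, whose feasible solutions do not form a cube. Our setting is closer
to the perfect matching polytope. Its linear extension complexity is exponential
by a theorem of Rothvoss \cite{Rothvoss}, which Braun and Pokutta \cite{BP}
extended to shifted slacks. The semidefinite analogue was recently obtained by
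OpenAI \cite{OAI}.

\vspace*{0.3cm}
\noindent
{\bf Our results.}
The natural relaxation of \cfl\ has gap at most $U$. We show in three
increasingly general models that this can hardly be improved.

First, on the instance of \cite{KM-SA}, the gap at level $k$ of SA is exactly
$U-(U-1)k/n$ (Theorem~\ref{thm:sa}). For $U=n^3$ this raises their bound from
$\Omega(n)$ to $\Theta(n^3)$, with a short proof.

Our main result, Theorem~\ref{thm:lp}, removes every assumption on the form of the
linear program. A linear extended formulation with gap at most $(1-\epsilon)U$
has size $2^{\Omega((\epsilon/U)^{15}n)}$. In particular, \emph{every linear
formulation with constant gap has size $2^{\Omega(n)}$}, already with $O(n)$
clients. This applies to any extended formulation of the relaxation of
\cite{ASS}. It is tight, since size $O(2^nnm)$ suffices for gap one. The random
partition with a small core that we use comes from \cite{Rothvoss}, the use of
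information theory from \cite{BM,BP}, and the Hellinger distance argument from
\cite{BJKS}. We use them to produce vectors with prescribed inner products, and
we show that such vectors cannot certify more than the natural relaxation does.

Third, Theorem~\ref{thm:sdp} covers semidefinite formulations and the whole range
of capacities. For every $U\ge2$, a formulation of size $2^{n^c}$ has gap at least
$(1-n^{-c})U$. Hence no compact formulation has gap bounded by any polynomial in
$n$, and for polynomial $U$ the gap survives $n^{\Omega(1)}$ Lasserre levels. As
in \cite{LRS}, we turn a small factorization into a low-degree sum of squares.
For this step we adapt two ideas of \cite{OAI}: gadgets made of terminals and a
random internal matching, and averaging one gadget at a time while controlling
the Frobenius norm of a weighted Gram matrix. We replace their orthogonal
splitting by matrix square roots, which allows gadgets with polynomially many
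states. The obstruction in \cite{OAI} is a parity system. Ours is a new covering
problem whose weights grow geometrically.

Finally, a reduction shows that constant-gap formulations of \lbfl\ need size
$2^{\Omega(n)}$ if linear and $2^{n^{\Omega(1)}}$ if semidefinite
(Theorem~\ref{thm:lbfl}).

As is standard, and as in the papers above, a formulation may depend on $n,m,U$
but not on the opening costs or the metric. Our results therefore do not affect
algorithms such as that of \cite{ASS}, which choose cuts after seeing the costs.
Two questions remain. The exponent in Theorem~\ref{thm:lp} deteriorates with $U$,
so we do not get size $2^{\Omega(n)}$ and gap $\Omega(n)$ simultaneously, as
\cite{KM-prod} does in its restricted model. We also do not know the best
constant $c$ in Theorem~\ref{thm:sdp}.

The lemmas of Section~\ref{sec:sdp} and the result on \lbfl\ are proved in the
Appendix.

\section{Preliminaries}\label{sec:prel}

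Clients have unit demands and $m\le nU$. We write $(x)_j=x(x-1)\cdots(x-j+1)$ and
$\binom xj=(x)_j/j!$. Logarithms are binary. The natural relaxation (LP-classic)
has the constraints
\[
x_{ij}\le y_i,\qquad \sum_i x_{ij}=1,\qquad \sum_j x_{ij}\le Uy_i,\qquad
0\le x_{ij},y_i\le1 .
\]
A solution at level $k$ of SA is a linear functional $\pE$ on multilinear
polynomials of degree at most $k+1$, with $\pE1=1$. It must satisfy every
constraint multiplied by at most $k$ factors $v$ or $1-v$, where $v$ is a variable
and $v^2$ is reduced to $v$.

\begin{definition}
A \emph{semidefinite relaxation of size $r$} is a set $\mathcal Q$ that contains
all feasible integer points $(y,x)$ and is an affine image of
$\{v: M(v)\succeq0\}$, for an affine map $M$ into the symmetric $r\times r$
matrices. It is \emph{linear} if $M$ is diagonal. Its \emph{gap} is the least $g$
such that the cost is at least $\mathrm{OPT}/g$ on all of $\mathcal Q$, for all
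nonnegative opening costs and all metrics.
\end{definition}

Thus the size of a linear relaxation is its number of inequalities. Auxiliary
variables and equations are free. We allow distinct facilities and clients to
share a location.

\begin{proposition}
(LP-classic) has gap at most $U$. Some linear relaxation of size $O(2^nnm)$ has
gap one.
\end{proposition}

\begin{proof}
A feasible $(y,x)$ costs at least $\sum_{ij}(c_{ij}+f_i/U)x_{ij}$. The
transportation polytope is integral, so some integral assignment has no larger
value of this sum. Opening the facilities it uses gives a solution costing at
most $U$ times as much. For the second claim, take one transportation polytope
for each set of open facilities and apply Balas's formulation of the convex hull
of a union \cite{Balas}.
\end{proof}

A matrix $S$ has \emph{psd rank} at most $r$ if $S(a,b)=\tr(A(a)B(b))$ for
positive semidefinite (psd) $r\times r$ matrices. It has \emph{nonnegative rank}
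at most $r$ if these can be taken diagonal. We use two known facts.
\begin{itemize}
\item[(F1)] Evaluate finitely many affine functions that are nonnegative on a
linear (semidefinite) relaxation of size $r$ at finitely many of its points. The
resulting matrix has nonnegative (psd) rank at most $r+1$ \cite{Yan,BFPS,GPT}.
\item[(F2)] If $S$ has psd rank at most $r$ and entries at most $\Delta$, the
factors can be chosen with operator norm at most $\sqrt{r\Delta}$ \cite{BDP}.
\end{itemize}

Our instances are described by a \emph{layout}, which partitions the facilities
and clients into three kinds of objects. A \emph{bundle} of size $w$ is a set of
$w$ clients. A \emph{slot} of size $w$ is a facility together with $U-w$ clients.
In all solutions that we construct it is open and serves these clients, so it has
room for $w$ more. A \emph{reserve} is a single facility.

A \emph{cut} is a set $a$ of objects whose bundles have larger total size than
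its slots. We call the objects of $a$ \emph{inside}. A solution $b$
\emph{respects} $a$ if each client is on the same side as the facility serving
it. Let $t(a,b)$ be the number of inside reserves that $b$ opens.

\begin{definition}
Given a family of cuts and a family of solutions, a \emph{$\rho$-matrix} is a
nonnegative matrix $S$ indexed by them such that $S(a,b)=t(a,b)-\rho$ whenever
$b$ respects $a$.
\end{definition}

\begin{lemma}\label{lem:fact}
If a linear (semidefinite) relaxation of size $r$ has gap at most $1/\rho$, then
there is a $\rho$-matrix with entries at most $n+m$ and nonnegative (psd) rank at
most $r+1$.
\end{lemma}

\begin{proof}
For a cut $a$, place the inside objects at one point and all others at a second
point, at distance $1$. Inside reserves have opening cost $1$, and all other
facilities are free. The inside clients outnumber the total capacity of the
inside slots, so $\mathrm{OPT}\ge1$. Hence the cost minus $\rho$ is nonnegative
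on the relaxation. A solution $b$ respecting $a$ costs $t(a,b)$. Apply (F1).
\end{proof}

A layout with fewer than $n$ facilities is padded with reserves that are never
inside and never opened.

\section{The exact Sherali-Adams gap for \cfl}

The instance of \cite{KM-SA} has $n$ \emph{cheap} facilities of cost $0$, $n$
\emph{costly} facilities of cost $1$, and $nU+1$ clients, all at one point. Its
optimum is $1$. A related computation for Knapsack appears in \cite{KMN}.

\begin{theorem}\label{thm:sa}
For $U\ge2$ and $0\le k<n$, the gap of (LP-classic) on this instance at level $k$
of SA is exactly $U-(U-1)k/n$.
\end{theorem}

\begin{proof}
Give each facility $U$ seats. Let $\E_1$ be the expectation over the following
integer solutions. Open the cheap facilities and one random costly facility, fill
the latter with $U$ random clients, and inject the others at random into the $nU$
cheap seats. Let $\pE_0$ open only the cheap facilities and inject any given set
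of at most $n$ clients at random into the cheap seats. These local distributions
are consistent, so $\pE_0$ is well defined in degree $k+1$. Put
$\pE=p\E_1+(1-p)\pE_0$, where $1-p=p(U-1)(1-k/n)$. Its cost is $p$, and
$1/p=U-(U-1)k/n$.

Both $\E_1$ and $\pE_0$ satisfy all lifted constraints, except that $\pE_0$ may
violate those coming from the capacity of a cheap facility $i$. A multiplier is a
sum of indicators of events $\mathcal A$ that fix the seats of $e$ clients and
the $y$-values of $g$ costly facilities, with $e+g\le k$. Such an event
contributes to $\pE_0$ only if its seats are cheap and distinct and its
facilities are closed. Suppose so, let $e_i$ of the seats belong to $i$, and put
$\gamma=(U-e_i)/(nU)_{e+1}$. Then
\begin{align*}
\pE_0\Big[1_{\mathcal A}\Big(U-\sum_jx_{ij}\Big)\Big]
 &=(nU-e)\gamma-(nU+1-e)\gamma=-\gamma,\\
\E_1\Big[1_{\mathcal A}\Big(U-\sum_jx_{ij}\Big)\Big]
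 &\ge\Big(1-\frac gn\Big)\Big(1-\frac en\Big)(U-1)\gamma
 \ge\Big(1-\frac kn\Big)(U-1)\gamma .
\end{align*}
In the second line, the first two factors bound the probability that the $g$
facilities are closed and the $e$ clients have cheap seats. Given $\mathcal A$,
the $U-1$ empty seats are uniform among the remaining $nU-e$. So $\pE$ is
feasible.

Conversely, let $\pE$ be feasible with cost $\tau$. (LP-classic) implies
$U\sum_{i\text{ costly}}y_i\ge1$. Multiply this by $\Pi=\prod_{i\in D}(1-y_i)$,
for a set $D$ of $k$ costly facilities. We have $\pE[\Pi y_i]\le\pE y_i$ and
$\pE\Pi\ge1-\sum_{i\in D}\pE y_i$, and $\Pi y_i=0$ for $i\in D$. Averaging over
$D$ gives $U\tau(1-k/n)\ge1-\tau k/n$, that is, $\tau\ge p$.
\end{proof}

\section{Fooling all linear relaxations of \cfl}\label{sec:lp}

Fix $U\ge2$, $0<\epsilon<1$ and an integer $M\ge1$. Put
\[
\rho=\frac{1+\epsilon}U,\qquad T=\Big\lceil\frac{16U}\epsilon\Big\rceil,\qquad
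L=(U+1)T^3,\qquad k=TL,\qquad N=k+2M .
\]
A \emph{group} is a reserve together with $U$ numbered bundles of size one. The
layout has $N$ groups and $UN-1$ slots of size one. Let $\mathfrak S$ consist of
all permutations of the groups and of the slots.

A \emph{base of order $t\ge1$} is a set of $t$ groups and $Ut-1$ slots. A
\emph{block} consists of a group, $U$ slots, and a bijection from the bundles of
the group to these slots. A \emph{frame} partitions the layout into one base and
some blocks. In a frame, a set $a$ of blocks defines a cut, namely the base
together with $a$. A set $b$ of blocks defines a solution. The groups in the base
and in $b$ open their reserves and send their bundles there. Every other group
keeps its reserve closed and uses its bijection. This solution respects the cut,
and it opens $t+|a\cap b|$ inside reserves.

Let $S$ be a $\rho$-matrix for all these cuts and solutions, and suppose that
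\[
S(a,b)=\sum_{\pi=1}^r\alpha_\pi(a)\beta_\pi(b),\qquad \alpha_\pi,\beta_\pi\ge0 .
\]
When $t$ inside reserves are open, $Ut-1$ inside slots are unused. Counting these
slots certifies $t\ge1/U$. We will see that a small factorization can do little
more.

Fix $2M$ disjoint blocks. Call $M$ of them \emph{row blocks} and the rest
\emph{column blocks}. The remaining $k$ groups and $Uk-1$ slots form the
\emph{core}. From now on every frame contains the $2M$ fixed blocks, and $a,b$
are sets of its blocks in the core. Let $X$ and $Y$ be independent uniform
subsets of the row blocks and the column blocks, respectively. Define a vector
indexed by $\sigma\in\mathfrak S$ and $\pi\in[r]$ by
\[
\Psi(a,b)_{\sigma,\pi}=
\sqrt{\E_X\,\alpha_\pi(\sigma(a\cup X))\cdot\E_Y\,\beta_\pi(\sigma(b\cup Y))}.
\]
Here $\sigma(\cdot)$ is the image under $\sigma$ of the cut or solution defined
by that set of blocks. The vector depends on the frame only through the cut and
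the solution induced on the core. Inner products sum over $\pi$ and average over
$\sigma$. If the base has order $t$, then
\begin{equation}\label{eq:cutpaste}
\|\Psi(a,b)\|^2=t+|a\cap b|-\rho,\qquad
\ip{\Psi(a,b)}{\Psi(a',b')}=\ip{\Psi(a,b')}{\Psi(a',b)} .
\end{equation}
Put $\theta=k\sqrt{2T\log r/M}$.

\begin{lemma}\label{lem:flat}
If the base has order $t\le T$ and $a\cap b=\emptyset$, then
$\|\Psi(a,b)-\Psi(\emptyset,\emptyset)\|\le\theta$.
\end{lemma}

\begin{proof}
It suffices to show that adding one block outside $a\cup b$ to $a$ or to $b$
moves $\Psi(a,b)$ by at most $\theta/k$. We add it to $a$. The other case is the
same, with column blocks in place of row blocks.

Number the new block $0$ and the row blocks $1,\dots,M$. Fix $\sigma$. Let
independent uniform bits $X_0,\dots,X_M$ decide which of these blocks join $a$,
and draw $Y$ as above. Every resulting entry of $S$ equals $s=t-\rho>0$. So we
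can draw an index $\Pi\in[r]$ that equals $\pi$ with conditional probability
$\alpha_\pi\beta_\pi/s$. Let $p_{j,0}$ and $p_{j,1}$ be the laws of $\Pi$ given
$X_j=0$ and $X_j=1$. For a uniform bit, the mutual information $I(X_j;\Pi)$ is at
least $\frac12\|\sqrt{p_{j,0}}-\sqrt{p_{j,1}}\|_2^2$ \cite{BJKS}. Since the bits
are independent,
\[
\sum_{j=0}^M\tfrac12\big\|\sqrt{p_{j,0}}-\sqrt{p_{j,1}}\big\|_2^2
\le\sum_{j=0}^M I(X_j;\Pi)\le\log r .
\]
Exchanging blocks $0$ and $j$ is an element of $\mathfrak S$, so all terms have
the same average over $\sigma$. The $\sigma$-components of $\Psi(a,b)$ and
$\Psi(a\cup\{0\},b)$ are $\sqrt{sp_{0,0}}$ and $\sqrt{sp_{0,1}}$. The squared
distance between the two vectors is therefore at most $2s\log r/(M+1)$.
\end{proof}

For a base $H$ of order $T$ in the core, let $\Phi(H)$ be the vector $\Psi$ for
the cut $H$ and the solution that opens all reserves of the core. Then
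$\|\Phi(H)\|^2=T-\rho$.

\begin{lemma}\label{lem:gram}
If $H\cap H'$ is a base of order $t$, then
$|\ip{\Phi(H)}{\Phi(H')}-(t-\rho)|\le4\theta\sqrt T$.
\end{lemma}

\begin{proof}
Each of $H\setminus H'$, $H'\setminus H$ and the part of the core outside
$H\cup H'$ has exactly $U$ slots per group. Split them into blocks. This gives a
frame with base $H\cap H'$. Let $a$ and $a'$ be the sets of blocks in $H$ and
$H'$. Absorbing $a$ into the base gives a frame with base $H$. In that frame
Lemma~\ref{lem:flat} shows that $\Phi(H)$ is within $\theta$ of the vector that
the first frame calls $\Psi(a,a)$. Likewise $\Phi(H')$ is within $\theta$ of
$\Psi(a',a')$. By \eqref{eq:cutpaste},
\[
\ip{\Psi(a,a)}{\Psi(a',a')}=\ip{\Psi(a,a')}{\Psi(a',a)} .
\]
Since $a\cap a'=\emptyset$, both vectors on the right are within $\theta$ of
$\Psi(\emptyset,\emptyset)$, whose squared norm is $t-\rho$. All these vectors
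have norm at most $\sqrt T$, so each of the four replacements costs at most
$\theta\sqrt T$.
\end{proof}

\begin{proposition}\label{prop:lp}
Every $\rho$-matrix for this layout has nonnegative rank at least
$2^{M/(8T^4k^2)}$.
\end{proposition}

\begin{proof}
In the core choose disjoint \emph{pools}: $T$ pools of $L$ groups each, and
$UT-1$ pools of $L$ slots each. Let $W$ be the set of pools. Picking a uniform
element $\xi_w$ from each pool $w$ gives a base $H(\xi)$ of order $T$. For
$I\subseteq W$ let
\[
V(I)=\E\,\ip{\Phi(H(\xi))}{\Phi(H(\xi'))},
\]
where $\xi'$ agrees with $\xi$ on $I$ and is resampled elsewhere. This is the
mean squared norm of $\E[\Phi(H(\xi))\mid\xi_I]$. The orthogonal (Hoeffding)
decomposition of a function of independent variables therefore gives
\[
V(I)=\sum_{R\subseteq I}\lambda_R,\qquad \lambda_R\ge0,\qquad
\sum_{R\subseteq W}\lambda_R=T-\rho .
\]
For $t=1,2$ let $I_t$ be a uniform set of $t$ group pools and $Ut-1$ slot pools.
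With probability at least $1-|W|/L$, no resampled element repeats, and then
$H(\xi)\cap H(\xi')$ is a base of order $t$. All inner products lie in $[0,T]$,
and $T|W|/L\le1/T$. By Lemma~\ref{lem:gram},
\[
|V(I_t)-(t-\rho)|\le\eta:=4\theta\sqrt T+1/T .
\]
Put $\nu=(2U-1)/(U-1)$, which lies in $[2,3]$. If $|R|\le1$, then
$\Pr[R\subseteq I_2]\le\nu\Pr[R\subseteq I_1]$, because the ratio of the two
probabilities is $1$, $2$ or $\nu$. If $|R|\ge2$, then
$\Pr[R\subseteq I_2]\le4/T^2$, because $(2U-1)/(UT-1)\le2/T$. Hence
$\E V(I_2)\le\nu\,\E V(I_1)+4/T$, and so
\[
2-\rho-\eta\le\nu(1-\rho+\eta)+4/T .
\]
Since $(\nu-2)/(\nu-1)=1/U$ and $\nu-1\ge1$, this gives $\rho\le1/U+4\eta+4/T$.
Therefore $16/T\le\epsilon/U\le16\theta\sqrt T+8/T$. Thus
$\theta^2\ge1/(4T^3)$, which is the claim.
\end{proof}

\begin{theorem}\label{thm:lp}
There is an absolute constant $c>0$ with the following property. Let $U\ge2$,
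$0<\epsilon<1$ and $n\ge c^{-1}(U/\epsilon)^6$. For some $m\le nU$, every linear
relaxation of \cfl\ with $n$ facilities, $m$ clients and capacity $U$ whose gap
is at most $(1-\epsilon)U$ has size at least $2^{c(\epsilon/U)^{15}n}-1$.
\end{theorem}

\begin{proof}
The layout has $(U+1)(k+2M)-1$ facilities, and $k=(U+1)T^4$. So we can take
$M=\Omega(n/U)$. Since $(1-\epsilon)U\le1/\rho$, Lemma~\ref{lem:fact} and
Proposition~\ref{prop:lp} apply. The exponent is
$M/(8(U+1)^2T^{12})=\Omega(n\epsilon^{12}/U^{15})$.
\end{proof}

\section{Semidefinite relaxations}\label{sec:sdp}

We first define a covering problem for which low-degree sums of squares cannot
beat the bound $1/U$. We then embed it in \cfl\ so that a small psd factorization
would give such a sum of squares. Constants in $O(\cdot)$ are absolute throughout
this section.

Let $d$ be a large power of two, let $k=d^{12}$, and suppose that
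$2\le U\le2^d$. Let $\ell\ge1$ be least such that $U<16d^2(4d)^{\ell-1}$. Put
$u_1=\lfloor U/(4d)^{\ell-1}\rfloor$ and $u_2=\dots=u_\ell=4d$. Put $w_0=1$ and
$w_i=u_1\cdots u_i$. If $\ell=1$ then $u_1=U$, and otherwise $u_1\ge4d$. So
\[
\ell\le d,\qquad 2\le u_i\le16d^2,\qquad (1-1/d)U\le w_\ell\le U .
\]

The covering problem has levels $1,\dots,\ell$. Level $i$ has $k$ \emph{groups}
of $u_i$ numbered \emph{demand nodes}, and $s_i$ \emph{supply nodes}. Here
$s_1=u_1k-1$ and $s_i=u_ik$ for $i\ge2$. All nodes of level $i$ have size
$w_{i-1}$, so total demand exceeds total supply by one. An \emph{option} is a set
of nodes of one of four types:
\begin{itemize}
\item[(a)] a demand node and a supply node of the same level;
\item[(b)] a single supply node, called a \emph{hole};
\item[(c)] a whole group of a level $i<\ell$ and a supply node of level $i+1$;
\item[(d)] a whole group of level $\ell$, called a \emph{paid} option.
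\end{itemize}
A \emph{cover} $z$ is a partition of the nodes into options. We write $z_e=1$ if
it uses option $e$, and $z_e=0$ otherwise. Let $t_i(z)$ count the groups of level
$i$ covered by an option of type (c) or (d). With $t_0=1$, the number of holes at
level $i$ is
\[
h_i=u_it_i-t_{i-1}.
\]
A vector $t\in\{0,\dots,k\}^\ell$ is \emph{valid} if all $h_i\ge0$. These are
exactly the count vectors of covers. Every cover has $t_\ell\ge1$, while the
linear inequalities $h_i\ge0$ give only $t_\ell\ge1/w_\ell$. Let $\E_t$ be the
average over covers with count vector $t$.

\begin{definition}
A polynomial in $t_1,\dots,t_\ell$ is \emph{admissible} if it is a sum of terms
$G(t)\prod_i\binom{h_i}{q_i}$, where $\deg G+\sum_iq_i\le d$ and $G\ge0$ on all
of $\{0,\dots,k\}^\ell$.
\end{definition}

\begin{lemma}\label{lem:sym}
Let $p$ be a sum of squares of polynomials of degree at most $d/4$ in the $z_e$.
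There is an admissible $\phi$ with $\E_tp=\phi(t)$ for all valid $t$.
\end{lemma}

\begin{lemma}\label{lem:functional}
There is a linear functional $\Lambda$ on polynomials in $t$ such that
$\Lambda1=1$, $\Lambda t_\ell\le(1+O(1/d))/U$, and $\Lambda\phi\ge0$ for every
admissible $\phi$.
\end{lemma}

We now build the layout. There is one \emph{gadget} for each node and one for
each paid option. The \emph{states} of a node gadget are the options containing
the node. The gadget of a paid option $e$ has two states, $e$ and idle. A cover
determines the state of every gadget. Let $N$ be the number of gadgets and $D$
the largest number of states. Put
\[
\omega=\sqrt N\,k^{12},\qquad K=(8D\omega^2N)^2,\qquad \lambda=4/\sqrt K .
\]
All of $N,D,K$ are $d^{O(1)}$. Each gadget has \emph{row labels} and \emph{column
labels}, and a probability measure on each. For each state $e$ it has a rule that
draws a random row label given a column label.

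The gadget of a node with $D'\ge2$ states has $K+D'-1$ \emph{major} objects and
$K$ \emph{minor} objects, all of the size of the node. At a demand node the
majors are bundles and the minors are slots. At a supply node it is the reverse.
\begin{itemize}
\item A row label is a set of $j$ minors and $j+1$ majors. Under the row measure,
$j$ is binomial with parameters $(K,1/2)$ and the set is uniform given $j$.
\item A column label picks a distinct major, the \emph{port} of $e$, for each
state $e$. It also picks one \emph{spare} minor and a matching between the other
$K-1$ majors and $K-1$ minors. The column measure is uniform.
\item In state $e$, the random row label is the port of $e$ together with a
uniform subset of the matched pairs.
\end{itemize}
The gadget of a paid option $e$ has $K$ reserves. A row label is any subset of
them, and a column label is one of them, the port of $e$. Both measures are
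uniform. The random row label is a uniform subset that contains the port in state
$e$ and avoids it in the idle state. Finally, each supply node gets one
\emph{extra} slot of its size, which is never inside. The layout has $d^{O(1)}$
facilities.

The union of one row label from each gadget is a cut, since demand exceeds supply
by one. One column label from each gadget defines a solution, as follows. Matched
bundles go to their slots, and spare bundles go to the extra slots. For each
option $e$, the port bundles of $e$ go to the port slot of $e$, or to its port
reserve if $e$ is paid. They fit, because $u_iw_{i-1}=w_i$ and $w_\ell\le U$. The
open reserves are the ports.

Fix a cover $z$ and column labels $b$. Draw the row labels $a$ independently,
according to the states given by $z$. Then all ports of the options in $z$ are
inside, and all other ports and all spares are outside. Hence
\begin{equation}\label{eq:embed}
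b\text{ respects }a\qquad\text{and}\qquad t(a,b)=t_\ell(z).
\end{equation}

For a function $f$ on the row labels of a gadget, let $P_ef(b)$ be its mean over
the random row label for column label $b$ and state $e$. Operator norms refer to
$L_2$ of the row and column measures.

\begin{lemma}\label{lem:gadget}
For all states $e,e'$ of a gadget, $\|P_e\|\le1+\lambda$ and
$\|P_e-P_{e'}\|\le\lambda$.
\end{lemma}

\begin{lemma}\label{lem:sqrt}
Suppose that a $\rho$-matrix for this layout has psd rank at most $r$ and entries
at most $\Delta$. Then there is a sum of squares $p$ of polynomials of degree at
most $d/4$ such that $|p(z)-(t_\ell(z)-\rho)|\le9r^2\Delta k^{-3d}$ for every
cover $z$.
\end{lemma}

\begin{proposition}\label{prop:sdp}
If a $\rho$-matrix for this layout has psd rank at most $2^d$ and entries at most
$4^d$, then $\rho\le(1+O(1/d))/U$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:sqrt} and~\ref{lem:sym}, there is an admissible $\phi$ such
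that $\delta(t)=\phi(t)-t_\ell+\rho$ satisfies
$|\delta|\le\tau:=9\cdot16^dk^{-3d}$ at all valid points. These include the grid
$\{d,\dots,2d\}^\ell$. Since $\deg\delta\le d$, Newton's formula gives
\[
\delta(t)=\sum_{|\alpha|\le d}\delta_\alpha\prod_i\binom{t_i-d}{\alpha_i}.
\]
Each $\delta_\alpha$ is a finite difference of order at most $d$ on that grid, so
$|\delta_\alpha|\le2^d\tau$. There are at most $(\ell+1)^d$ terms. Hence on
$\{0,\dots,k\}^\ell$,
\[
|\delta|\le(2(\ell+1)k)^d\tau\le k^{2d}\tau\le\frac1{dU}.
\]
So $1/(dU)-\delta$ is admissible. Lemma~\ref{lem:functional} now gives
$\rho=\Lambda t_\ell-\Lambda\phi+\Lambda\delta\le(1+O(1/d))/U$.
\end{proof}

\begin{theorem}\label{thm:sdp}
There is an absolute constant $c>0$ such that the following holds for all
sufficiently large $n$ and all $U\ge2$. For some $m\le nU$, every semidefinite
relaxation of \cfl\ with $n$ facilities, $m$ clients and capacity $U$ whose size
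is at most $2^{n^c}$ has gap at least $(1-n^{-c})U$.
\end{theorem}

\begin{proof}
Let $C$ be a constant such that the layout has at most $d^C$ facilities. Let $d$
be the largest power of two with $d^C\le n$, and put $c=1/(2C)$. If $U\le2^d$,
then $n+m\le4^d$, and the claim follows from Lemma~\ref{lem:fact} and
Proposition~\ref{prop:sdp}.

If $U>2^d$, take $m=U$ and zero opening costs. For a set $a$ of clients, place
$a$ and facility $1$ at one point and everything else at distance $1$. The
solution that sends a set $b$ to facility $1$ and the other clients to facility
$2$ costs $|a\triangle b|$. If a relaxation of size $r$ has finite gap, these
cost functions are nonnegative on it. By (F1), the matrix $(|a\triangle b|)$ then
has ordinary rank at most $(r+1)^2$. Its rank is $U+1>2^d$, so $r>2^{n^c}$.
\end{proof}

\appendix

\section{Appendix to Section~\ref{sec:sdp}}

\begin{proof}[Proof of Lemma~\ref{lem:sym}]
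Let $\mathfrak S$ permute the groups and the supply nodes within each level,
preserving the numbering inside groups. The average $\E_t$ is
$\mathfrak S$-invariant.

We begin with a symmetry reduction of the kind used in \cite{RSST,Potechin}.
Write $p$ as a psd quadratic form in the monomials of degree at most $d/4$, and
average its matrix over $\mathfrak S$. This does not change $\E_tp$. The averaged
matrix is a nonnegative combination of orthogonal projections onto irreducible
invariant subspaces. For each such subspace, some monomial has a nonzero
projection $v$ onto it. The average of $(\sigma v)(\sigma v)^{\mathsf T}$ over
$\sigma\in\mathfrak S$ has invariant eigenspaces, so it is a positive multiple of
the projection onto that subspace. Thus $\E_tp$ is a nonnegative combination of
functions $\E_t[v(z)^2]$, with coefficients independent of $t$. An option meets
at most one group and at most one supply node. So each $v$ is invariant under the
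pointwise stabilizer of a set $X$ of at most $d/2$ groups and supply nodes. It
remains to treat one such $v$.

Let $\kappa$ be a set of disjoint options. At level $i$, let it contain $p_i$
whole groups and $q_i$ holes. Let it meet $g_i$ groups through options of type
(a), and let it meet $j_i$ supply nodes in all. A uniform cover with counts $t$
chooses the whole groups uniformly at each level, and then a uniform injection
into the supply nodes of each level. Therefore
\begin{equation}\label{eq:moment}
\Pr\nolimits_t[\kappa\subseteq z]=\prod_{i=1}^{\ell}
\frac{(t_i)_{p_i}\,(k-t_i)_{g_i}}{(k)_{p_i+g_i}}\cdot\frac{(h_i)_{q_i}}{(s_i)_{j_i}} .
\end{equation}
Adding an option to $\kappa$ multiplies this by a polynomial of degree at most
one. Hence $\E_t[v\mid\kappa\subseteq z]=v_\kappa(t)$ whenever the event has
positive probability, for a polynomial $v_\kappa$ of degree at most $d/4$.

A \emph{component} of a cover is a hole, or the set of all its options that meet
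one group. Let $\kappa(z)$ be the union of the components that meet $X$. For each
possible value $\kappa$, we have $\kappa(z)=\kappa$ exactly when
$\kappa\subseteq z$. Two covers that contain $\kappa$ and have the same counts
have equally many remaining components of each type. So they differ by a
permutation that fixes $X$ pointwise, and $v$ takes the same value on them. It
follows that
\[
\E_t[v^2]=\sum_\kappa\Pr\nolimits_t[\kappa\subseteq z]\;v_\kappa(t)^2 .
\]
Each $\kappa$ has at most $d/2$ components, so \eqref{eq:moment} has degree at
most $d/2$. Its factors $(t_i)_{p_i}(k-t_i)_{g_i}$ are nonnegative on
$\{0,\dots,k\}$. The sum is therefore admissible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:functional}]
We use quadratically spaced interpolation points, as in \cite{Spalek}. Let
$j_0=d^2$ and $j_s=d^4s^2$ for $1\le s\le d$. Lagrange interpolation gives
$G(0)=\sum_{s=0}^d\gamma_sG(j_s)$ for all $G$ of degree at most $d$. Here
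$\sum_s\gamma_s=1$, and for $s\ge1$,
\[
|\gamma_s|=\frac1{d^2s^2-1}\cdot\frac{2\,(d!)^2}{(d-s)!\,(d+s)!}\le\frac2{d^2s^2-1}.
\]
Hence $\sum_s|\gamma_s|=1+O(d^{-2})$.

Fix a level $i$ and write $u=u_i$. Let $p_s$ be $|\gamma_s|/(uj_s-1)$ rounded up
to a multiple of $1/k$. Let $\xi$ equal $j_s$ with probability $p_s$, and $0$
otherwise. Then $0\le\xi\le d^6$, and
\[
\mu_i:=\E\xi\le\sum_s|\gamma_s|\frac{j_s}{uj_s-1}+\frac{(d+1)d^6}k
=\frac{1+O(d^{-2})}{u}.
\]
For $1\le q\le d$ and $\deg G\le d$, the identity $\binom{-1}q=(-1)^q$ gives
\begin{equation}\label{eq:unit}
\E\Big[\binom{u\xi-1}qG(\xi)\Big]
=\sum_s\Big(p_s\binom{uj_s-1}q+(-1)^q\Pr[\xi=0]\,\gamma_s\Big)G(j_s).
\end{equation}
All coefficients on the right are nonnegative, since $\binom{uj_s-1}q\ge uj_s-1$.

Let $\xi_1,\xi_2,\dots$ be independent copies of $\xi$. The moment
$\E(\xi_1+\dots+\xi_t)^j$ is a polynomial in $t$ of degree at most $j$. Let $L_i$
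be the linear map that replaces each power $t_i^j$ by this polynomial in
$t_{i-1}$, and treats $t_1,\dots,t_{i-1}$ as coefficients. It does not increase
total degree. Put $\Lambda=L_1\cdots L_\ell$, with $t_0=1$. Then $\Lambda1=1$ and
$\Lambda t_\ell=\prod_i\mu_i\le(1+O(1/d))/U$.

Positivity follows by applying the next claim for $i=\ell,\dots,1$. \emph{If
$q\le d$, $\deg G\le d$ and $G\ge0$ on $\{0,\dots,k\}^i$, then
$L_i[\binom{h_i}qG]\ge0$ on $\{0,\dots,k\}^{i-1}$.}

Fix $t_1,\dots,t_{i-1}$, write $t=t_{i-1}$, and view $G$ as a polynomial in
$t_i$. By Vandermonde's identity, the value in question is
\[
\sum_{q_1+\dots+q_t=q}\E\Big[G(\xi_1+\dots+\xi_t)\prod_{a=1}^t\binom{u\xi_a-1}{q_a}\Big].
\]
In each term apply \eqref{eq:unit} to the at most $d$ indices with $q_a\ge1$. The
term becomes a nonnegative combination of expressions
$\E\,G(j+\sum_{a\in I}\xi_a)$, where $j$ is an integer in $[0,d^7]$ and
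$|I|\le t$. If $i=1$, then $t=1$, so the argument of $G$ lies in $\{0,\dots,k\}$
and we are done.

Let $i\ge2$, so that $u=4d$. Since $\deg G\le d$, the expectation is unchanged if
the $\xi_a$ are only $d$-wise independent. Identify $I$ with a subset of the
field $\mathbb F_k$. Choose a map $\beta$ on $\mathbb F_k$ that sends a uniform
element to a copy of $\xi$. Set $\xi_a=\beta(P(a))$, where $P$ is a uniform monic
polynomial of degree $d$. These variables are $d$-wise independent. As $P$ takes
each value at most $d$ times, we always have $\sum_a\xi_a\le dk\mu_i\le k/2$. The
argument of $G$ again lies in $\{0,\dots,k\}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
Consider a node gadget and states $e\ne e'$. Given a column label $b$, pair the
spare with the port of $e'$, so that there are $K$ pairs. Define $f_b$ on
$\{\pm1\}^K$ by evaluating $f$ on the port of $e$ together with the pairs of sign
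$+1$. For uniform $b$ and uniform signs this set has the row measure, so
$\E_b\|f_b\|^2=\|f\|^2$.

Let $\alpha(b)$ be the mean of $f_b$, and let $\beta(b)$ be the Fourier
coefficient of the sign of the new pair. The port of $e$ and the set of $K$ pairs
determine $f_b$. Given these, the new pair is uniform among the $K$. By Parseval's
identity, $\|\alpha\|\le\|f\|$ and $\|\beta\|\le\|f\|/\sqrt K$. Now
$P_ef=\alpha-\beta$, which proves the first bound.

The function $\alpha+\beta$ averages $f$ over the labels made of both ports, the
spare, and a uniform subset of the other pairs. This description is symmetric in
$e$ and $e'$. So both $P_ef$ and $P_{e'}f$ are within $2\|f\|/\sqrt K$ of
$\alpha+\beta$, which proves the second bound.

For a paid gadget the two operators give $\alpha\pm\beta$, where $\alpha$ is the
mean of $f$ and $\beta$ is the Fourier coefficient of the port. The same bounds
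hold.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sqrt}]
The proof follows the scheme of \cite{OAI}, with a different one-gadget step. For
psd matrices $X,Y$ we use the following version of the Powers--St{\o}rmer
inequality \cite{PS}:
\begin{equation}\label{eq:ps}
\|(X-Y)^2\|_F\le\|X^2-Y^2\|_F .
\end{equation}
Indeed, let $v$ be a unit eigenvector of $X-Y$ with eigenvalue $\theta$. Then
$|v^{\mathsf T}(X^2-Y^2)v|=|\theta|\,v^{\mathsf T}(X+Y)v\ge\theta^2$. Squaring and
summing over an eigenbasis gives \eqref{eq:ps}.

For a matrix-valued function of labels, put
$\|\Gamma\|=(\E\|\Gamma\|_F^2)^{1/2}$, under the product of the gadget measures.
Lemma~\ref{lem:gadget} holds for this norm: fix the other gadgets and sum over
entries. Write the $\rho$-matrix as $\tr(A(a)B(b))$. By (F2) we may assume
$\|A\|,\|B\|\le r\sqrt\Delta$.

In each gadget $v$ choose a default state, written $0$. In paid gadgets choose
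the idle state. Let $\chi_v(z)$ be the vector with first entry $1$ and with
entries $z_e/\omega$ for the other states $e$. Start with $\Gamma=A$ and process
the gadgets in turn. At gadget $v$, let $R_e=(P_e\Gamma)^{1/2}$, where $P_e$ acts
on the label of $v$ only. Let $R$ be the vertical stack of $R_0$ and the matrices
$\omega(R_e-R_0)$ for $e\ne0$. Put $\Gamma'=RR^{\mathsf T}$. This psd matrix
depends on the column label of $v$ in place of its row label.

If the cover $z$ puts $v$ in state $e$, then
$(\chi_v(z)\otimes I)^{\mathsf T}R=R_e$. So
\begin{equation}\label{eq:step}
(\chi_v(z)\otimes I)^{\mathsf T}\,\Gamma'\,(\chi_v(z)\otimes I)=P_e\Gamma .
\end{equation}
Moreover $\|\Gamma'\|_F=\|R^{\mathsf T}R\|_F$, and
$R^{\mathsf T}R=R_0^2+\omega^2\sum_{e\ne0}(R_e-R_0)^2$. By \eqref{eq:ps} and
Lemma~\ref{lem:gadget},
\[
\|\Gamma'\|\le\|P_0\Gamma\|+\omega^2\sum_{e\ne0}\|P_e\Gamma-P_0\Gamma\|
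\le(1+\lambda+D\omega^2\lambda)\|\Gamma\|\le(1+1/N)\|\Gamma\| .
\]

After all $N$ steps we have a psd function $\Gamma(b)$ with
$\|\Gamma\|\le3\|A\|$. Let $\chi(z)$ be the tensor product of the $\chi_v(z)$.
The operators $P_e$ act entrywise, so they commute with the contractions in
\eqref{eq:step}. Hence
$(\chi(z)\otimes I_r)^{\mathsf T}\Gamma(b)(\chi(z)\otimes I_r)$ is the mean of
$A(a)$ over the row labels drawn for $b$ and $z$. View $\Gamma(b)$ as an array of
$r\times r$ blocks $\Gamma_{\mu\nu}(b)$, and define
$Q_{\mu\nu}=\E_b\tr(B(b)\Gamma_{\mu\nu}(b))$. The matrix $Q$ is psd, and
$\|Q\|_F\le\|B\|\,\|\Gamma\|\le3r^2\Delta$. By \eqref{eq:embed},
\[
\chi(z)^{\mathsf T}Q\,\chi(z)=t_\ell(z)-\rho\qquad\text{for every cover }z .
\]
Write $\chi=\chi'+\chi''$, where $\chi'$ keeps the entries with at most $d/4$
nonconstant factors. On a cover, each $\chi_v$ has at most one nonzero entry
besides the first. So $\|\chi\|^2\le(1+\omega^{-2})^N\le2$, and
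\[
\|\chi''\|^2\le\sum_{j>d/4}(N/\omega^2)^j\le k^{-6d}.
\]
Thus $p=\chi'^{\mathsf T}Q\chi'$ is a sum of squares of the required degree, and
its error is at most $2\|Q\|_F\|\chi\|\,\|\chi''\|\le9r^2\Delta k^{-3d}$.
\end{proof}

\section{Extended formulations for \lbfl}

Relaxations of \lbfl, their sizes and their gaps are defined as in
Section~\ref{sec:prel}.

\begin{theorem}\label{thm:lbfl}
Fix an integer $g\ge1$. For all large $n$, there are a lower bound $B=O(n)$ and a
number $O(n^2)$ of clients for which every linear relaxation of \lbfl\ with $n$
facilities and gap at most $g$ has size $2^{\Omega(n)}$. The same holds for
semidefinite relaxations with size $2^{n^{\Omega(1)}}$.
\end{theorem}

\begin{proof}
Put $U=3g$ and $\rho=1/(2g)=3/(2U)$. Take the layout of Section~\ref{sec:lp} with
$\epsilon=1/2$, or that of Section~\ref{sec:sdp}, as large as possible subject to
having at most $n/(U+1)$ facilities. Let $m$ be its number of clients. In the
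second layout $\ell=1$, since $U$ is constant. So in both families of solutions,
every open reserve serves exactly $U$ clients.

Let $B=4gm$. The \lbfl\ instance has the following facilities, all of opening
cost zero:
\begin{itemize}
\item one for each \cfl\ client, with $B-1$ \emph{home} clients;
\item one for each slot, with $B+U$ home clients;
\item one for each reserve, with $B$ home clients.
\end{itemize}
Pad it to $n$ facilities with outside facilities that have no home clients and
are never opened.

A \cfl\ solution gives an \lbfl\ solution as follows. Whenever $i$ serves $j$,
send one home client of $i$ to the facility $j$. Close the facility of each
reserve that is open in the \cfl\ solution, and send its remaining home clients
to the facility of one of the \cfl\ clients it serves. All other clients stay at
home. Every open facility then serves at least $B$ clients.

A cut $a$ gives a metric. Home clients are located at their facilities. All
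outside facilities share one point. The inside facilities are at distance $1/B$
from each other and at distance $1$ from that point. Let $J$ be the set of inside
\cfl\ clients. As $|J|$ exceeds $U$ times the number of inside slots, there are
fewer than $B$ inside home clients per inside facility. So every solution moves a
client from outside to inside, or closes an inside facility. Hence
$\mathrm{OPT}\ge1-1/B\ge3/4$.

On a relaxation with gap at most $g$, the cost is therefore at least
$3/(4g)\ge|J|/B+(1-U/B)\rho$. So the affine function
\[
\frac{\text{cost}-|J|/B}{1-U/B}-\rho
\]
is nonnegative on it. If $b$ respects $a$ and $t=t(a,b)$, the corresponding
\lbfl\ solution costs $t+(|J|-Ut)/B$, and this function equals $t-\rho$. By (F1),
a relaxation of size $r$ yields a $\rho$-matrix with entries $O(n^2)$ and
nonnegative or psd rank at most $r+1$. Propositions~\ref{prop:lp}
and~\ref{prop:sdp} finish the proof.
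\end{proof}

\end{document}
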